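\documentclass[journal]{IEEEtran}
\usepackage{cite,amsmath,amssymb,bm,booktabs,algorithm,algorithmic}

\newcommand{\bA}{\bm A}\newcommand{\bB}{\bm B}\newcommand{\bC}{\bm C}
\newcommand{\bD}{\bm D}\newcommand{\bE}{\bm E}\newcommand{\bH}{\bm H}
\newcommand{\bI}{\bm I}\newcommand{\bQ}{\bm Q}\newcommand{\bS}{\bm S}
\newcommand{\bT}{\bm T}\newcommand{\bU}{\bm U}\newcommand{\bV}{\bm V}
\newcommand{\bX}{\bm X}\newcommand{\bY}{\bm Y}\newcommand{\bZ}{\bm Z}
\newcommand{\bG}{\bm\Gamma}\newcommand{\bSig}{\bm\Sigma}
\newcommand{\bt}{\bm t}\newcommand{\bz}{\bm z}\newcommand{\bn}{\bm n}
\newcommand{\be}{\bm e}\newcommand{\bh}{\bm h}
\newcommand{\Hr}{\mathrm H}\newcommand{\gm}{\mathbin{\#_\theta}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\diag}{diag}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\begin{document}

\title{Globally Optimal Fractional Programming for Wireless Networks: A Dichotomy}
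\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fractional programming (FP) is a standard tool for optimizing signal-to-interference-plus-noise ratios (SINRs), but with multiple ratios its usual guarantee is only a stationary point. This paper determines when more is possible. We consider the weighted sum of an arbitrary increasing utility of the SINR matrices in a multiple-input multiple-output (MIMO) interference network, and prove a dichotomy. First, suppose that each link carries $d$ streams with $d$ antennas at each end, and that the utility is concave in the logarithms of the SINR eigenvalues. Then the matrix quadratic transform converges to the global optimum. Up to logarithmic factors, $d/\delta$ iterations suffice for accuracy $\delta$, however many links there are. Second, for every other utility and every other antenna configuration, the problem is NP-hard to approximate. Third, the mixed max-and-min problem, which also penalizes the SINRs of eavesdroppers, is NP-hard to approximate in all cases. Hence, unless $\mathrm P=\mathrm{NP}$, the quadratic transform is an approximation scheme for every problem in this family that has one.
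\end{abstract}

\begin{IEEEkeywords}
Matrix fractional programming (FP); quadratic transform; global optimality; geodesic convexity; hardness of approximation; Cram\'er-Rao bound; secure transmission.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{M}{any} uses of fractional programming (FP) in wireless networks share one form. There are $K$ links in a common band. Link $k$ sends $d$ streams from $M\ge d$ antennas to $N\ge d$ antennas through a precoder $\bV_k\in\mathbb C^{M\times d}$. Its signal-to-interference-plus-noise ratio (SINR) is the matrix ratio $\bG_k=\bA_k^\Hr\bB_k^{-1}\bA_k$, where
\begin{equation}
\label{eq:AB}
\bA_k=\bH_{kk}\bV_k,\quad
\bB_k=\bSig_k+\sum_{j\ne k}\bH_{kj}\bV_j\bV_j^\Hr\bH_{kj}^\Hr,
\end{equation}
$\bH_{kj}$ is the channel from transmitter $j$ to receiver $k$, and $\bSig_k\succ\bm0$ is the noise covariance. Given a utility $f$, weights $w_k\ge0$, and budgets $P_k>0$, the task is to
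\begin{subequations}
\label{prob:main}
\begin{align}
\underset{\bV}{\text{maximize}}&\quad F(\bV)=\sum_{k=1}^K w_kf(\bG_k)\\
\text{subject to}&\quad \|\bV_k\|_F^2\le P_k,\quad\forall k.
\label{eq:power}
\end{align}
\end{subequations}
Different choices of $f$ give the sum rate, proportional fairness, the sum mean squared error (MSE), and the sum of Cram\'er-Rao bounds.

The quadratic transform \cite{shen2018} and its matrix version \cite{shen2019} turn \eqref{prob:main} into a sequence of convex problems. Chen, Zhao, and Shen \cite{chen2024} extended the method to minimizing ratios and to mixed max-and-min objectives. Their guarantee is a stationary point. They point out that efficient global optimization with multiple ratios is open, and they observe that the method reaches the global optimum in small simulations. Later work provides local convergence rates \cite{shen2024} and tighter surrogates \cite{jiao2026,khan2026}. Two questions remain. For which $(f,M,N,d)$ can any efficient algorithm approach the global optimum of \eqref{prob:main}? And does FP do so in those cases?

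The first question has been studied one utility at a time; see \cite{hong2012} for a survey. With single antennas, the problem is convex in the logarithms of the powers if $f(e^t)$ is concave, which is the basis of power control by geometric programming \cite{chiang2007}. The utilities that allow such a convexification are characterized in \cite{boche2011}, but this says nothing about the complexity of the others. Luo and Zhang \cite{luo2008} proved that the sum rate is NP-hard to maximize, as are several fairness utilities over multiple tones. Liu, Dai, and Luo \cite{liu2011} proved hardness for three rate utilities with multiple transmit antennas. Max-min formulations are classified in \cite{razaviyayn2013,liu2017}. We know of no earlier classification that covers all utilities, and of no earlier global guarantee for \eqref{prob:main} with arbitrary channels and $d\ge2$.

This paper answers both questions. Its contributions are as follows.
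\begin{itemize}
\item \emph{Global Convergence:} If $M=N=d$ and $f$ is concave in the logarithms of the eigenvalues, the matrix quadratic transform converges to the global optimum. We give an explicit rate that depends on the network only through logarithms of its dynamic range.
\item \emph{Matching Hardness:} Every other case of \eqref{prob:main} is NP-hard to approximate, and so is every mixed problem with eavesdroppers. No smoothness or concavity of $f$ is assumed.
\item \emph{Applications:} We obtain globally optimal proportionally fair multiple-input multiple-output (MIMO) precoding with zero-forcing receivers, and globally optimal waveforms for a multi-radar estimation problem.
\end{itemize}

Several ideas come from elsewhere. Convexity along matrix geometric means is developed in \cite{wiesel2012,sra2015}. Its use in analyzing Euclidean minorization-maximization (MM) methods is due to Weber and Sra \cite{weber2022}; see also \cite{mishra2026}. Our main addition there is Proposition~\ref{prop:accuracy}, an error bound for the quadratic transform that contains no condition number. The plan of expressing Max-Cut with the available cost functions is borrowed from valued constraint satisfaction \cite{thapper2016}. The finite-domain theorems of that area do not apply to \eqref{prob:main}, so the reductions are built directly.

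Section~\ref{sec:FP} states the dichotomy. Sections~\ref{sec:geo} and~\ref{sec:hard} prove its two sides, Section~\ref{sec:app} gives applications, and Section~\ref{sec:conclusion} concludes.

We write $\mathbb H_+$ and $\mathbb H_{++}$ for the $d\times d$ positive semidefinite and positive definite matrices, $\succeq$ for the Loewner order, and $\|\cdot\|$ and $\|\cdot\|_F$ for the spectral and Frobenius norms. The $i$th unit vector is $\be_i$, the all-ones vector is $\bm1$, and logarithms are natural. The \emph{gain} of a scalar channel is its squared magnitude.

\section{Fractional Programming}
\label{sec:FP}

\subsection{Max-FP and Min-FP Cases}

A \emph{utility} is a continuous function $f:\mathbb H_+\to[-\infty,\infty)$ that is finite on $\mathbb H_{++}$, nonconstant, nondecreasing in the Loewner order, and dependent only on the eigenvalues. Define
\begin{equation}
v(\bt)=f\big(\diag(e^{t_1},\ldots,e^{t_d})\big),\quad \bt\in\mathbb R^d.
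\end{equation}
We call $f$ \emph{dB-concave} if $v$ is concave.

Min-FP fits this form with $f(\bG)=-c(\bG^{-1})$, where the cost $c$ is convex and nondecreasing. Every such utility is dB-concave, because $e^{-t}$ is convex. In contrast, the max-FP utilities $\tr\bG$ and $\log\det(\bI+\bG)$ are not dB-concave.

\begin{proposition}
\label{prop:basic}
A dB-concave utility is concave, and $f(\bG)\to-\infty$ as $\det\bG\to0$.
\end{proposition}
\begin{IEEEproof}
Since $v$ is concave and nondecreasing, $v(\log\lambda_1,\ldots,\log\lambda_d)$ is concave in the eigenvalues. A symmetric concave function of the eigenvalues is a concave function of the matrix \cite{davis1957}. Symmetry and concavity also give $v(\bt)\le v(\bar t\bm1)$, where $\bar t$ is the mean of $\bt$. The right side is concave, nondecreasing, and nonconstant in $\bar t$, so it tends to $-\infty$ as $\bar t\to-\infty$.
\end{IEEEproof}

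We now recall the matrix quadratic transform \cite{shen2019,chen2024}. Given the current point $\hat\bV$, put $\bY_k=\hat\bB_k^{-1}\hat\bA_k$ and
\begin{equation}
\bQ_k(\bV|\hat\bV)=\bA_k^\Hr\bY_k+\bY_k^\Hr\bA_k-\bY_k^\Hr\bB_k\bY_k.
\end{equation}
Completing the square gives
\begin{equation}
\label{eq:square}
\bG_k-\bQ_k=(\bB_k^{-1}\bA_k-\bY_k)^\Hr\bB_k(\bB_k^{-1}\bA_k-\bY_k),
\end{equation}
so $\bQ_k\preceq\bG_k$, with equality at $\bV=\hat\bV$. The next point solves
\begin{subequations}
\label{prob:sub}
\begin{align}
\underset{\bV}{\text{maximize}}&\quad\sum_{k=1}^Kw_kf\big(\bQ_k(\bV|\hat\bV)\big)\\
\text{subject to}&\quad\text{\eqref{eq:power} and }\bQ_k(\bV|\hat\bV)\succeq\gamma_{\min}\bI,\ \forall k.
\end{align}
\end{subequations}
Each $\bQ_k$ is matrix-concave in $\bV$, so \eqref{prob:sub} is a convex problem when $f$ is concave. With $\gamma_{\min}=0$, Algorithm~\ref{alg} is the method of \cite{shen2019,chen2024}; for $f=-c(\bG^{-1})$ it is the inverse quadratic transform of \cite{chen2024}. A positive floor keeps $\bG_k\succeq\gamma_{\min}\bI$ at every iterate. In either case $F$ never decreases.

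\begin{algorithm}[t]
\caption{Matrix Quadratic Transform with Floor $\gamma_{\min}\ge0$}
\label{alg}
\begin{algorithmic}[1]
\STATE Take a feasible $\bV^{(0)}$ with all $\bG_k\succ\bm0$ and $\bG_k\succeq\gamma_{\min}\bI$.
\FOR{$\tau=0,1,2,\ldots$}
\STATE Let $\bV^{(\tau+1)}$ solve \eqref{prob:sub} with $\hat\bV=\bV^{(\tau)}$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\subsection{Mixed Max-and-Min FP Case}

In the mixed problem, link $k$ also has an eavesdropper. Its SINR matrix $\tilde\bG_k$ is defined as in \eqref{eq:AB}, with its own channels and noise. The objective becomes
\begin{equation}
\label{prob:mixed}
F(\bV)=\sum_{k=1}^Kw_kf(\bG_k)+\sum_{k=1}^K\tilde w_kg(\tilde\bG_k),
\end{equation}
where $\tilde w_k\ge0$. The \emph{penalty} $g:\mathbb H_+\to\mathbb R$ is continuous, nonincreasing, and dependent only on the eigenvalues. We require that leaking one stream has a cost, i.e., $g(\bG)<g(\bm0)$ for some $\bG$ of rank one. An example is $g(\bG)=-\log\det(\bI+\bG)$.

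\subsection{The Dichotomy}

Fix $f$, $g$, $M$, $N$, and $d$. An instance consists of $K$ and rational weights, budgets, noise covariances, and channels, with $\operatorname{rank}\bH_{kk}\ge d$. Terms of zero weight are omitted. For the complexity statements we assume that the finite values of $f$ and $g$ can be computed in polynomial time to any fixed accuracy.

Let $W$ be the sum of all weights, and let $F_\delta$ be the objective with each $\bG_k$ replaced by $e^{-\delta}\bG_k$. A feasible $\bV$ is \emph{$\delta$-optimal} if
\begin{equation}
F(\bV)\ge F_\delta(\bV')-\delta W\quad\text{for every feasible }\bV'.
\end{equation}
That is, $\bV$ nearly matches the global optimum after the SINRs of the latter are backed off by about $4.34\,\delta$ dB.

\begin{theorem}[Dichotomy]
\label{thm:main}
Let $f$ be any utility.
\begin{enumerate}
\item[(a)] If $M=N=d$ and $f$ is dB-concave, then Algorithm~\ref{alg} with a suitable floor finds a $\delta$-optimal solution of \eqref{prob:main}. The number of convex problems it solves is polynomial in the input length and $1/\delta$.
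\item[(b)] In every other case, there is a constant $\delta>0$ for which finding a $\delta$-optimal solution of \eqref{prob:main} is NP-hard.
\item[(c)] For the mixed problem \eqref{prob:mixed}, the conclusion of (b) holds for all $f$, $g$, $M$, $N$, and $d$.
\end{enumerate}
\end{theorem}

\section{Connection to Geodesic Convexity}
\label{sec:geo}

In this section $M=N=d$ and $f$ is dB-concave, so every $\bH_{kk}$ is invertible. Links of zero weight can be switched off, and we assume all $w_k>0$. We will exhibit a feasible point of \eqref{prob:sub} that closes a fixed fraction of the gap to the backed-off optimum.

\subsection{Hidden Convexity of the SINR Eigenvalues}

For positive definite $\bX_0,\bX_1$ and $\theta\in[0,1]$, the weighted geometric mean is
\begin{equation*}
\bX_0\gm\bX_1=\bX_0^{1/2}\big(\bX_0^{-1/2}\bX_1\bX_0^{-1/2}\big)^\theta\bX_0^{1/2}.
\end{equation*}
We use the following standard facts \cite{ando1979,sra2015}. The mean is monotone in both arguments, commutes with congruence by an invertible matrix, and is at most $(1-\theta)\bX_0+\theta\bX_1$. If a linear map $\Phi$ sends positive definite matrices to positive definite matrices, then Ando's inequality holds:
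\begin{equation}
\label{eq:ando}
\Phi(\bX_0\gm\bX_1)\preceq\Phi(\bX_0)\gm\Phi(\bX_1).
\end{equation}

Let $\bt(\bS,\bB)$ list the logarithms of the eigenvalues of $\bB^{-1}\bS$ in increasing order. If $\bS=\bA\bA^\Hr$, these are the log-eigenvalues of $\bA^\Hr\bB^{-1}\bA$. The next statement follows from the compound-matrix technique of \cite{ando1994}.

\begin{proposition}
\label{prop:major}
The vector $\bt(\bS_0\gm\bS_1,\bB_0\gm\bB_1)$ is a convex combination of permutations of $(1-\theta)\bt(\bS_0,\bB_0)+\theta\bt(\bS_1,\bB_1)$.
\end{proposition}
\begin{IEEEproof}
The smallest eigenvalue of $\bB^{-1}\bS$ is the largest $c$ with $\bS\succeq c\bB$. If $\bS_0\succeq c_0\bB_0$ and $\bS_1\succeq c_1\bB_1$, then monotonicity gives
\begin{equation*}
\bS_0\gm\bS_1\succeq c_0^{1-\theta}c_1^\theta\,(\bB_0\gm\bB_1).
\end{equation*}
So the first entry of the first vector is at least that of the second. Taking $j$th compound matrices commutes with products and powers, and hence with the mean. The same argument applied to the compounds therefore compares the sums of the first $j$ entries. For $j=d$ the sums are equal, as is seen from determinants. Thus the first vector is majorized by the second, which is equivalent to the claim \cite[Ch.~II]{bhatia1997}.
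\end{IEEEproof}

\subsection{Accuracy of the Quadratic Transform}

The geometric mean acts on covariances, whereas the surrogate depends on their square roots. A direct estimate of \eqref{eq:square} loses a factor equal to the condition number of $\bG_k$. A triangular choice of square root avoids this loss.

\begin{proposition}[Scale-Free Error Bound]
\label{prop:accuracy}
Let $\hat\bA\in\mathbb C^{d\times d}$ be invertible, $\hat\bB\succ\bm0$, and $\bY=\hat\bB^{-1}\hat\bA$. Suppose that $0\le\kappa\le1/(10d)$ and
\begin{equation*}
e^{-\kappa}\hat\bA\hat\bA^\Hr\preceq\bS\preceq e^\kappa\hat\bA\hat\bA^\Hr,\quad
e^{-\kappa}\hat\bB\preceq\bB\preceq e^\kappa\hat\bB.
\end{equation*}
Then there is $\bA\in\mathbb C^{d\times d}$ with $\bA\bA^\Hr=\bS$ such that
\begin{equation}
\label{eq:accuracy}
\bA^\Hr\bY+\bY^\Hr\bA-\bY^\Hr\bB\bY\succeq e^{-10d\kappa^2}\bA^\Hr\bB^{-1}\bA.
\end{equation}
\end{proposition}
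\begin{IEEEproof}
Let $\bX$ be invertible and $\bU$ unitary. Replace $\hat\bA,\bA$ by $\bX\hat\bA\bU,\bX\bA\bU$, and apply the congruence by $\bX$ to $\hat\bB,\bB,\bS$. This preserves the hypotheses and conjugates both sides of \eqref{eq:accuracy} by $\bU$. By the singular value decomposition of $\hat\bB^{-1/2}\hat\bA$, we may thus assume that $\hat\bB=\bI$ and $\hat\bA=\bY=\bD$, where $\bD$ is diagonal with $0<D_{11}\le\cdots\le D_{dd}$.

The eigenvalues of $\bZ=\bD\bS^{-1}\bD$ lie in $[e^{-\kappa},e^\kappa]$. Take the Cholesky factorization $\bZ=\bT^\Hr\bT$, where $\bT$ is upper triangular with positive diagonal. Put $\bA=\bD\bT^{-1}$, so that $\bA\bA^\Hr=\bS$. Using $T_{ii}\ge1+\log T_{ii}$, and $e^x-1-x\le x^2$ for $|x|\le1$, we get
\begin{align*}
\|\bT-\bI\|_F^2&=\tr\bZ-2\sum\nolimits_iT_{ii}+d\\
&\le\tr\bZ-d-\log\det\bZ\le d\kappa^2.
\end{align*}
We have $\bY=\bE\bA$ with $\bE=\bD\bT\bD^{-1}$. Passing from $\bT$ to $\bE$ fixes the diagonal and multiplies each entry above it by $D_{ii}/D_{jj}\le1$. Hence $\|\bE-\bI\|\le\sqrt d\,\kappa$, whatever $\bD$ is.

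Put $\bm\Theta=\bI-\bB^{1/2}\bE\bB^{1/2}$. By the identity \eqref{eq:square}, the left side of \eqref{eq:accuracy} equals
\begin{equation*}
\bA^\Hr\bB^{-1/2}(\bI-\bm\Theta^\Hr\bm\Theta)\bB^{-1/2}\bA.
\end{equation*}
Finally,
\begin{equation*}
\|\bm\Theta\|\le\|\bI-\bB\|+\|\bB\|\,\|\bE-\bI\|\le2e^\kappa\sqrt d\,\kappa,
\end{equation*}
so $\|\bm\Theta\|^2\le5d\kappa^2\le1/2$. The claim follows from $1-x\ge e^{-2x}$ on $[0,1/2]$.
\end{IEEEproof}

\subsection{Global Convergence}

Write $\bC_k=\bV_k\bV_k^\Hr$ and $\bS_k=\bA_k\bA_k^\Hr$. Let $\Delta\ge e$ bound the ratio of total received power to noise, so that $\bS_k+\bB_k\preceq\Delta\bSig_k$ for all $k$ and all feasible $\bV$.

\begin{theorem}[Global Convergence Rate]
\label{thm:rate}
Let $\gamma>0$ with $\gamma\ge\gamma_{\min}$, and suppose that all iterates of Algorithm~\ref{alg} satisfy $\bG_k\succeq\gamma\bI$, as is automatic if $\gamma=\gamma_{\min}$. For $0<\delta\le1$, put
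\begin{equation}
R=\log\frac{\Delta}{\min\{\gamma,1\}}\quad\text{and}\quad\theta=\frac{\delta}{10dR^2}.
\end{equation}
Then every feasible $\bV^\star$ with all $\bG_k^\star\succeq e^\delta\gamma\bI$ satisfies
\begin{equation}
\label{eq:rate}
F_\delta(\bV^\star)-F(\bV^{(\tau)})\le(1-\theta)^\tau\big(F_\delta(\bV^\star)-F(\bV^{(0)})\big).
\end{equation}
\end{theorem}
\begin{IEEEproof}
Let $\hat\bV=\bV^{(\tau)}$. Define $\bar\bS_k=\hat\bS_k\gm\bS_k^\star$ and $\bar\bB_k=\hat\bB_k\gm\bB_k^\star$. At both $\hat\bV$ and $\bV^\star$,
\begin{equation*}
\gamma\bSig_k\preceq\bS_k\preceq\Delta\bSig_k\quad\text{and}\quad\bSig_k\preceq\bB_k\preceq\Delta\bSig_k.
\end{equation*}
Hence $\bar\bS_k$ and $\bar\bB_k$ are within factors $e^{\pm\kappa}$ of $\hat\bS_k$ and $\hat\bB_k$, where $\kappa=\theta R\le1/(10d)$. Note that $10d\kappa^2=\theta\delta$. Let $\bA_k$ be the square root of $\bar\bS_k$ that Proposition~\ref{prop:accuracy} gives for $\bB=\bar\bB_k$, and set $\bV_k=\bH_{kk}^{-1}\bA_k$.

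By congruence, $\bC_k=\hat\bC_k\gm\bC_k^\star\preceq(1-\theta)\hat\bC_k+\theta\bC_k^\star$, so $\bV$ meets the power constraints. The matrix $\bB_k$ is the image of the block-diagonal matrix $\diag(1,\bC_1,\ldots,\bC_K)$ under a map $\Phi$ as in \eqref{eq:ando}. Therefore $\bB_k(\bV)\preceq\bar\bB_k$, and \eqref{eq:accuracy} gives
\begin{equation*}
\bQ_k(\bV|\hat\bV)\succeq e^{-\theta\delta}\bA_k^\Hr\bar\bB_k^{-1}\bA_k.
\end{equation*}
By Proposition~\ref{prop:major}, the log-eigenvalues of the right side form a convex combination of permutations of
\begin{equation*}
(1-\theta)\,\bt(\hat\bS_k,\hat\bB_k)+\theta\big(\bt(\bS^\star_k,\bB^\star_k)-\delta\bm1\big).
\end{equation*}
All entries of this vector are at least $\log\gamma$, so $\bV$ is feasible for \eqref{prob:sub}. Since $v$ is symmetric and concave,
\begin{equation*}
f\big(\bQ_k(\bV|\hat\bV)\big)\ge(1-\theta)f(\hat\bG_k)+\theta f(e^{-\delta}\bG_k^\star).
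\end{equation*}
The next iterate maximizes the surrogate, and the surrogate is a lower bound on $F$. Thus
\begin{equation*}
F(\bV^{(\tau+1)})\ge(1-\theta)F(\bV^{(\tau)})+\theta F_\delta(\bV^\star),
\end{equation*}
and \eqref{eq:rate} follows by induction.
\end{IEEEproof}

We now remove the conditions involving $\gamma$.

\begin{proposition}
\label{prop:global}
Suppose that $\bG_k\succeq\gamma_0\bI$ for all $k$ at $\bV^{(0)}$, where $0<\gamma_0\le1$. Put $\Omega=f(\Delta\bI)-f(\gamma_0\bI)$.
\begin{enumerate}
\item[(i)] With $\gamma_{\min}=0$, the values $F(\bV^{(\tau)})$ converge to the global optimum of \eqref{prob:main}.
\item[(ii)] With $0<\delta\le1$ and $\gamma_{\min}=\delta\gamma_0/(6\Delta^2)$, the iterate $\bV^{(\tau)}$ is $2\delta$-optimal for \eqref{prob:main} once
\begin{equation}
\label{eq:iterations}
\tau\ge\frac{10d}{\delta}\log^2\!\Big(\frac{6\Delta^3}{\delta\gamma_0}\Big)\log\Big(1+\frac{\Omega}{\delta}\Big).
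\end{equation}
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
(i) We always have $\bG_k\preceq\Delta\bI$. On the set where $F\ge F(\bV^{(0)})$, each $f(\bG_k)$ is therefore bounded below. By Proposition~\ref{prop:basic}, the eigenvalues of $\bG_k$ are bounded away from zero on this set, which contains all iterates and all optimal points. So Theorem~\ref{thm:rate} applies to an optimal $\bV^\star$ with some $\gamma>0$. Let $\tau\to\infty$ and then $\delta\to0$.

(ii) Given a feasible $\bV'$, choose $\bV^\star$ with $\bC_k^\star=(1-\eta)\bC_k'+\eta\bC_k^{(0)}$, where $\eta=\delta/(2\Delta)$. Then $\bS_k^\star\succeq(1-\eta)\bS_k'$ and $\bB_k^\star\preceq(1-\eta+\eta\Delta)\bB_k'$. Each SINR eigenvalue shrinks by a factor of at most $1+2\eta\Delta\le e^\delta$, so $F_\delta(\bV^\star)\ge F_{2\delta}(\bV')$. Moreover,
\begin{equation*}
\bS_k^\star\succeq\eta\gamma_0\bSig_k\succeq(\eta\gamma_0/\Delta)\bB_k^\star\succeq e^\delta\gamma_{\min}\bB_k^\star.
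\end{equation*}
Apply Theorem~\ref{thm:rate} with $\gamma=\gamma_{\min}$. The right side of \eqref{eq:rate} is at most $e^{-\theta\tau}W\Omega\le\delta W$.
\end{IEEEproof}

Start from precoders that are rational multiples of $\bI$ and use a constant fraction of the budgets. Then $\log\Delta$, $\log(1/\gamma_0)$, and $\log(1+\Omega)$ can all be taken polynomial in the input length. This proves Theorem~\ref{thm:main}(a). Neither $K$ nor the weights appear in \eqref{eq:iterations}.

\begin{remark}
The proof of Theorem~\ref{thm:rate} applies unchanged if the links have different dB-concave utilities, or if there are further constraints $\sum_j\tr(\bX_j\bC_j)\le P$ with $\bX_j\succeq\bm0$, such as per-antenna or total power limits. If each subproblem is solved only to additive accuracy $\theta\varepsilon$, the right side of \eqref{eq:rate} grows by at most $\varepsilon$.
\end{remark}

\section{Connection to Max-Cut}
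\label{sec:hard}

We use the following result \cite{alimonti2000}. There is $\varepsilon_0>0$ such that it is NP-hard to estimate the maximum cut of a 3-regular graph with $m$ edges to within $\varepsilon_0m$.

In the networks below, unused antennas have zero channels, noise covariances are diagonal, and each cross-channel matrix has at most one nonzero row. Every $\bB_k$ is then diagonal.

\subsection{Ports, Loads, and Switches}

A \emph{port} of a network is a function $p(\bV)=\sum_k\|\bh_k^\Hr\bV_k\|^2$ with fixed vectors $\bh_k$. The power of one transmit antenna is an example. To \emph{feed} $p$ into antenna $i$ of a receiver is to make $\bh_k^\Hr$ the $i$th row of the cross channel from each transmitter $k$. This adds $p$ to the interference at that antenna.

A \emph{load} is a network without eavesdroppers in which some receivers have one marked antenna each. Its \emph{response} $\chi(p)$ is its optimal value when fixed nonnegative multiples of $p\ge0$ are added to the noise at the marked antennas. A response is finite and nonincreasing, and it is continuous because the feasible set is compact. When a port is fed into a load, the load is given no channels back to the rest of the network. Optimizing over the load then simply adds $\chi(p(\bV))$ to the objective.

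\begin{proposition}[Linear and Quadratic Loads]
\label{prop:loads}
Let $f$ be any utility, let $\xi>0$, and fix a bounded interval of values of $p$. Up to an additive constant and an error of at most $\xi$ on this interval, there is a load with response $-p$, and there is a load with response $p^2-\Pi p$ for some constant $\Pi$.
\end{proposition}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

Consider a network with optimal set $\mathcal S$. Let $\pi$ be a positive combination of ports, and let $\mathcal S'$ be the set of minimizers of $\pi$ on $\mathcal S$. We call the network a \emph{switch} if, for some such $\pi$, there are ports $p$ and $p'$ such that $p+p'$ is constant on $\mathcal S'$ but $p$ is not.

\begin{proposition}[Reduction]
\label{prop:reduction}
If a switch exists, then finding a $\delta$-optimal solution is NP-hard for some $\delta>0$.
\end{proposition}
\begin{IEEEproof}
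Let $F$ and $\mathcal X$ be the objective and the feasible set of the switch. Scale $p$ and $p'$ so that the maximum and minimum of $p$ on $\mathcal S'$ differ by one. Fix a small $\xi>0$.

\emph{Edge gadget.} Let $\chi$ be the response of a quadratic load on $[0,\max_{\mathcal X}p+\max_{\mathcal X}p']$. For $x,y\in\mathcal X$, put
\begin{equation*}
J(x,y)=\chi\big(p(x)+p'(y)\big)+\chi\big(p'(x)+p(y)\big).
\end{equation*}
If $x,y\in\mathcal S'$, the two arguments equal a constant plus and minus $p(x)-p(y)$. The linear terms cancel, so for some constant $c_1$,
\begin{equation}
\label{eq:edge}
\big|J(x,y)-c_1-2(p(x)-p(y))^2\big|\le2\xi,\quad x,y\in\mathcal S'.
\end{equation}
Let $\Lambda=\max J-\min J$ on $\mathcal X^2$. Choose $\rho>0$ such that moving both arguments by at most $\rho$ changes $J$ by at most $\xi$. Call $x$ \emph{far} if its distance from $\mathcal S'$ is at least $\rho$.

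\emph{Vertex gadget.} For $\alpha,\beta>0$, put
\begin{equation*}
G=\alpha\big(F-\max\nolimits_{\mathcal X}F\big)-\beta\big(\pi-\min\nolimits_{\mathcal S}\pi\big),
\end{equation*}
which vanishes on $\mathcal S'$. As $\alpha\to\infty$, the maximum of $G$ on a closed set $\mathcal Z\subseteq\mathcal X$ tends to the maximum of $-\beta(\pi-\min_{\mathcal S}\pi)$ on $\mathcal Z\cap\mathcal S$, or to $-\infty$ if this set is empty. On the far points of $\mathcal S$, the function $\pi-\min_{\mathcal S}\pi$ is bounded away from zero. Choosing first $\beta$ and then $\alpha$ large, we obtain
\begin{equation}
\label{eq:vertex}
G\le\xi\ \text{on }\mathcal X,\qquad G\le-3\Lambda\ \text{at far points}.
\end{equation}
Multiply the weights of the switch by $\alpha$, and feed each port in $\pi$ into its own suitably weighted linear load. This realizes $G$ up to a constant and an error of at most $\xi$.

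\emph{Assembly.} Given a 3-regular graph, place a vertex gadget with state $x_i$ at each vertex $i$. For each edge $ij$, feed $p(x_i)+p'(x_j)$ and $p'(x_i)+p(x_j)$ into two copies of the quadratic load. After the loads are optimized, the objective is
\begin{equation*}
\sum\nolimits_iG(x_i)+\sum\nolimits_{ij}J(x_i,x_j),
\end{equation*}
up to a constant multiple of $m$ and an error of at most $\xi m$.

Move each $x_i$ to a nearest point of $\mathcal S'$. By \eqref{eq:vertex}, a far vertex gains at least $3\Lambda$, which pays for its three edges. Every other vertex or edge loses at most $\xi$. On $\mathcal S'$ we can use \eqref{eq:edge}. The sum $\sum_{ij}(p(x_i)-p(x_j))^2$ is convex in each $p(x_i)$, so it is maximized when each $p(x_i)$ takes one of its two extreme values. It then counts the edges of a cut. Hence the optimal value is
\begin{equation}
\label{eq:cut}
c_2m+2\,\mathrm{maxcut}\pm O(\xi m),
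\end{equation}
where $c_2$ does not depend on the graph and the implied constant is absolute.

The two gadgets do not depend on the graph, and the bounds above concern continuous functions on compact sets. Rounding the gadget parameters to nearby rationals therefore preserves \eqref{eq:cut}. The solution that encodes a maximum cut can be taken to use a fixed finite set of SINR matrices, at which all weighted terms are finite. Also, $W$ is a constant multiple of $m$. For a small enough constant $\delta$, every $\delta$-optimal solution thus has a value of the form \eqref{eq:cut}. Taking $\xi$ much smaller than $\varepsilon_0$ completes the reduction.
\end{IEEEproof}

It remains to construct a switch in each case of Theorem~\ref{thm:main}(b) and (c). Each construction is a symmetric network whose optimal solutions break the symmetry. Budgets and link weights are one, and eavesdropper weights are zero, unless stated otherwise.

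\subsection{Utilities That Are Not dB-Concave}

\begin{proposition}
\label{prop:switch1}
If $f$ is not dB-concave, a switch exists for all $M,N\ge d$.
\end{proposition}
\begin{IEEEproof}
Since $v$ is continuous and not concave, there are $\bt,\bz$ with $v(\bt+\bz)+v(\bt-\bz)>2v(\bt)$. Take $2d$ links, indexed modulo $2d$. For $i=1,\ldots,d$, antenna $i$ of receiver $k$ has noise power $\nu$. It hears antenna $i$ of transmitter $k$ with gain $e^{t_i}$, and antenna $i$ of transmitter $k+2i-1$ with gain one. The $d$ interferers of a receiver are distinct. The objective depends only on the leading $d\times d$ blocks $\bC_k$ of the matrices $\bV_k\bV_k^\Hr$.

Let $\bC_k$ be diagonal with entries $\epsilon\exp((-1)^kz_i/2)$, where $\epsilon$ is small enough for feasibility. Each interferer of link $k$ has the opposite parity. As $\nu\to0$, the objective therefore tends to $d\,v(\bt+\bz)+d\,v(\bt-\bz)$. Fix $\nu$ so that it exceeds $2d\,v(\bt)$. If instead all $\bC_k$ are equal and diagonal, the $i$th SINR of each link is at most $e^{t_i}$, and the objective is at most $2d\,v(\bt)$. So no such point is optimal.

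Let $T_i=\sum_k(\bC_k)_{ii}$. The concave function $\bm\mu\mapsto\min_{\mathcal S}\sum_i\mu_iT_i$ is differentiable at some $\bm\mu$ with positive entries. Put $\pi=\sum_i\mu_iT_i$. On $\mathcal S'$, the vector $(T_1,\ldots,T_d)$ equals the gradient and is thus constant. The set $\mathcal S'$ is invariant under cyclic shifts of the links. It is also invariant under negating one row of one $\bV_k$, because the direct channels and the matrices $\bB_k$ are diagonal.

If some $(\bC_k)_{ii}$ is not constant on $\mathcal S'$, take $p=(\bC_k)_{ii}$ and $p'=T_i-p$. Otherwise the diagonals are constant on $\mathcal S'$, and by shift invariance they do not depend on $k$. A point of $\mathcal S'$ must then have $(\bC_k)_{ij}\ne0$ for some $k$ and $i\ne j$. Choose $\omega$ with $|\omega|=1$ and $\mathrm{Re}(\omega(\bC_k)_{ij})\ne0$ at this point. The vectors $\be_i\pm\omega\be_j$ define the ports
\begin{equation*}
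p,\,p'=(\bC_k)_{ii}+(\bC_k)_{jj}\pm2\,\mathrm{Re}\big(\omega(\bC_k)_{ij}\big).
\end{equation*}
Their sum is constant on $\mathcal S'$. Negating row $i$ of $\bV_k$ exchanges them, so $p$ is not constant.
\end{IEEEproof}

\subsection{Spare Antennas}

From now on $f$ is dB-concave. We use the following \emph{mirror test}. Suppose that a symmetry of a network exchanges two ports $p$ and $p'$, and that no optimal solution has $p=p'$. Then the network is a switch with $\pi=p+p'$, because the symmetry preserves $\mathcal S'$.

To treat all utilities together, we first show that a long chain of links behaves like one link with logarithmic utility. The function $u(t)=v(t,0,\ldots,0)$ is concave and nondecreasing, and it is nonconstant by Proposition~\ref{prop:basic}. Fix a point $t_0$ at which it has a derivative $a>0$.

In a \emph{scalar link}, transmit antenna $i$ reaches receive antenna $i$ for $i=2,\ldots,d$, with gain one, noise $1/(d-1)$, and no interference. The other antennas form one \emph{main subchannel}, whose SINR we write as $r=e^{t_0}s/I$. By default this subchannel joins the two antennas numbered 1 with gain $e^{t_0}$. Then $s$ is the power of transmit antenna 1, and $I$ is the noise $\nu$ plus the interference.

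The SINR matrix of a scalar link has the same eigenvalues as a Hermitian matrix whose diagonal lists the $d$ subchannel SINRs. The last $d-1$ of these sum to at most $d-1$. Average that matrix over conjugation by diagonal sign matrices, and then over permutations of the last $d-1$ coordinates. Concavity and monotonicity of $f$ give
\begin{equation}
\label{eq:scalar}
f(\bG)\le u(\log r).
\end{equation}
Equality is approached if each subchannel carries its own stream, the main subchannel uses vanishing power, and the remaining power is divided evenly.

A \emph{chain} consists of $L\ge2$ scalar links, where the antenna-1 power of each link is fed into antenna 1 of the next receiver. Let $I$ refer to the first link and $s$ to the last. The product of the $L$ main SINRs is at most $e^{Lt_0}s/I$. By \eqref{eq:scalar} and the tangent to $u$ at $t_0$,
\begin{equation}
\label{eq:chain}
\text{utility of the chain}\le Lu(t_0)+a\log(s/I).
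\end{equation}
This bound is asymptotically attained for any fixed ratio $s/I$. Let the main powers progress geometrically from $I$ to $s$, scale them toward zero, and let $\nu$ tend to zero faster. The utility tends to $Lu(t_0+L^{-1}\log(s/I))$, which differs from the right side of \eqref{eq:chain} by $o(1)$ as $L\to\infty$.

\begin{proposition}
\label{prop:switch2}
If $f$ is dB-concave and $\max\{M,N\}>d$, a switch exists.
\end{proposition}
\begin{IEEEproof}
We join two chains, labeled $+$ and $-$, and put $\zeta=s_+s_-/(I_+I_-)$. It suffices to show that $p=p'$ forces $\zeta\le1$, while some fixed proportions of powers give $\zeta>1$ in the limit $\nu\to0$. By \eqref{eq:chain}, solutions with $p=p'$ then have value at most $2Lu(t_0)$. For large $L$ and small $\nu$ the optimum is strictly larger, so the mirror test applies.

\emph{Case $N>d$.} Let $p=s_+$ and $p'=s_-$. In the first link of each chain, let transmit antenna 1 reach receive antennas 1 and $d+1$, each with gain $e^{t_0}/2$ and noise $\nu$. Feed $p$ into the former and $p'$ into the latter. The SINRs of the two antennas add, so $I_+=I_-$ is the harmonic mean of $\nu+p$ and $\nu+p'$. Exchanging the chains exchanges the ports. If $p=p'$, then $\zeta\le1$. If $p=4p'$, then $\zeta\to25/16$.

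\emph{Case $M>d$.} In the last link of each chain, let transmit antennas 1 and $d+1$ both reach receive antenna 1, in phase and with gain $e^{t_0}/2$. Writing $\bV_\pm$ for the precoders of these links, we have $s_\pm=\frac12\|(\be_1+\be_{d+1})^\Hr\bV_\pm\|^2$. Let $p$ be the total power that these two transmitters put on antenna 1, and $p'$ the total on antenna $d+1$. Feed the ports into the first receivers so that $I_+=\nu+p$ and $I_-=\nu+p'$. The symmetry exchanges the chains and swaps rows 1 and $d+1$ of $\bV_\pm$.

We always have $s_++s_-\le p+p'$, so $p=p'$ gives $\zeta\le1$. Now let both transmitters send their main streams with amplitudes in the proportion $2:1$. Then $(p,p',s_\pm)$ is proportional to $(8,2,9/2)$, and $\zeta\to81/64$.
\end{IEEEproof}

\subsection{Eavesdroppers}

\begin{proposition}
\label{prop:switch3}
If $f$ is dB-concave, the mixed problem has a switch for every penalty $g$ and all $M,N\ge d$.
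\end{proposition}
\begin{IEEEproof}
Each eavesdropper below uses one antenna with noise $\nu$. At SINR $e^t$ its term is $\phi(t)=g(\diag(e^t,0,\ldots,0))$, which is nonincreasing and nonconstant.

Suppose first that $\phi$ is concave. Then $\phi(t)\le\phi(t_1)-b(t-t_1)$ for some $t_1$ and $b>0$. Take two chains, together with two links of zero weight whose antenna-1 powers are $p$ and $p'$. Feed these ports so that $I_+=\nu+p$ and $I_-=\nu+p'$. Give the last link of each chain an eavesdropper of weight $a/b$. It hears antenna 1 of that link with gain $e^{t_1}$ and is fed $(p+p')/2$. Its SINR is $e^{t_1}s_\pm/\bar I$, where $\bar I=(I_++I_-)/2$. By \eqref{eq:chain}, the objective is at most
\begin{equation*}
2Lu(t_0)+\frac{2a}{b}\phi(t_1)+a\log\frac{\bar I^2}{I_+I_-},
\end{equation*}
and this bound is asymptotically attained when $s_\pm=\bar I$. The last term vanishes if $p=p'$, and tends to $a\log(25/16)$ if $p=4p'$. The mirror test applies.

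Suppose next that $\phi$ is not concave, so $\phi(t+z)+\phi(t-z)>2\phi(t)$ for some $t,z$. Take two identical links of weight $w>0$ whose receivers are free of interference. Let $p$ and $p'$ be their antenna-1 powers. Each link has an eavesdropper of weight one, which hears antenna 1 of that link with gain $e^t$ and antenna 1 of the other with gain one.

The utility of a link tends to $-\infty$ as its antenna-1 power tends to zero, while $\phi\le g(\bm0)$. So for fixed $w$, the best solution with $p=p'$ keeps $p$ bounded away from zero as $\nu\to0$. Its value is at most $2\phi(t)+O(w)$ in the limit. A fixed solution with nonsingular SINR matrices and $p=e^zp'$ has limiting value at least $\phi(t+z)+\phi(t-z)-O(w)$. The mirror test applies once $w$, and then $\nu$, is small.
\end{IEEEproof}

Propositions~\ref{prop:reduction}--\ref{prop:switch2} prove Theorem~\ref{thm:main}(b). Propositions~\ref{prop:reduction}, \ref{prop:switch1}, and~\ref{prop:switch3} prove Theorem~\ref{thm:main}(c).

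\section{Applications}
\label{sec:app}

Table~\ref{tab} applies Theorem~\ref{thm:main} to common utilities. We discuss three uses.

\begin{table}[t]
\centering
\caption{Status of problem \eqref{prob:main}: solved globally by Algorithm~\ref{alg}, or NP-hard to approximate}
\label{tab}
\begin{tabular}{lccc}
\toprule
&\multicolumn{2}{c}{$M=N=d$}&$\max\{M,N\}>d$\\
Utility $f(\bG)$&$d=1$&$d\ge2$&\\
\midrule
$\log\det\bG$&global&global&hard\\
$-\tr\bG^{-1}$&global&global&hard\\
$\log\lambda_{\min}(\bG)$&global&global&hard\\
$\log R_{\rm ZF}$, $\log R_{\rm SIC}$&global&global&hard\\
$\log\log\det(\bI+\bG)$&global&hard&hard\\
$\log\det(\bI+\bG)$&hard&hard&hard\\
$-\tr(\bI+\bG)^{-1}$&hard&hard&hard\\
$\tr\bG$&hard&hard&hard\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Fair MIMO Precoding}

\subsubsection{Problem Formulation}
Let $M=N=d$. Multiplying $\bV_k$ on the right by a unitary matrix does not change the interference it causes. A suitable choice gives all streams the same SINR, either under zero-forcing (ZF) reception or under ZF with successive interference cancellation (SIC) \cite{jiang2005}. The resulting link rates are
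\begin{align*}
R_{\rm ZF}&=d\log\big(1+d/\tr\bG^{-1}\big),\\
R_{\rm SIC}&=d\log\big(1+(\det\bG)^{1/d}\big).
\end{align*}
Proportional fairness maximizes the weighted sum of the logarithms of the link rates.

\subsubsection{Global Optimality}
In both cases the logarithm of the stream SINR is concave in $\bt$. The function $\log\log(1+e^x)$ is concave and increasing, so $\log R_{\rm ZF}$ and $\log R_{\rm SIC}$ are dB-concave. The same holds for the $\alpha$-fair utilities with $\alpha>1$, which are concave increasing functions of the log-rate. Algorithm~\ref{alg} solves all these problems globally, for arbitrary cross channels.

The Shannon sum rate is hard, but it can be approximated when every stream must meet an SINR target $\gamma$. Run Algorithm~\ref{alg} with $f=\log\det\bG$ and floor $\gamma$, from a point that meets the target. For $\bG\succeq\gamma\bI$,
\begin{equation*}
0\le\log\det(\bI+\bG)-\log\det\bG\le d\log(1+1/\gamma).
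\end{equation*}
By Theorem~\ref{thm:rate}, the weighted sum rate of the iterates is asymptotically within $Wd\log(1+1/\gamma)$ of that of any design with all $\bG_k\succ\gamma\bI$. At a target of 10 dB, this is less than 0.14 bit per stream.

\subsection{Waveform Design for Sensing}

\subsubsection{Problem Formulation}
Let radar $k$ have $d$ transmit antennas and an $M$-sample waveform $\bV_k\in\mathbb C^{M\times d}$. It observes $\sum_j\bH_{kj}\bV_j\bm g_{kj}$ in Gaussian clutter and noise of covariance $\bSig_k$. Here $\bH_{kj}\in\mathbb C^{M\times M}$ is a known delay-Doppler operator, and $\bH_{kk}$ is invertible. The target response $\bm g_{kk}$ is to be estimated, and the other $\bm g_{kj}$ are independent standard complex Gaussian vectors. The Cram\'er-Rao bound on the MSE of $\bm g_{kk}$ is $\tr\bG_k^{-1}$.

\subsubsection{Global Optimality}
If $M=d$, the inverse quadratic transform minimizes any weighted sum of these bounds globally. With one more sample, the problem with general operators $\bH_{kj}$ is NP-hard to approximate. This does not settle the direction-finding model of \cite{chen2024}, whose channels have a special structure.

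\subsection{Secure Transmission}

The weighted sum of secrecy rates studied in \cite{chen2024} contains the sum rate, so it is hard by Theorem~\ref{thm:main}(b). Without eavesdroppers, passing to a fairness utility restores tractability. Theorem~\ref{thm:main}(c) shows that no choice of utility and penalty does the same for the mixed problem \eqref{prob:mixed}, even with single antennas.

\section{Conclusion}
\label{sec:conclusion}

We have classified weighted sum-utility maximization in MIMO interference networks for every utility and every antenna configuration. Unless $\mathrm P=\mathrm{NP}$, the global optimum can be approached efficiently only when $M=N=d$, the utility is dB-concave, and no eavesdropper is penalized. In that case the matrix quadratic transform finds it. The hardness results are worst-case statements over the channels, and they leave room for stronger guarantees on structured or random networks.

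\appendix
\section*{Proof of Proposition~\ref{prop:loads}}

Let $\mathcal L$ be the closure of the set of responses plus constants, under uniform convergence on bounded intervals. Disjoint unions of loads and changes of weights, gains, and noise powers show that $\mathcal L$ is a convex cone, closed under $\chi(p)\mapsto\chi(b+\epsilon p)$ for $b,\epsilon\ge0$.

\emph{Smoothing.} Let $\chi\in\mathcal L$. Average $\chi(b+p)$ over $b$, against a smooth density supported on small positive values. The result $\bar\chi$ is smooth and close to $\chi$, and it lies in $\mathcal L$ as a limit of Riemann sums. If $\chi$ is not constant, we can arrange that $\bar\chi'(b)<0$ for some $b>0$. As $\epsilon\to0$,
\begin{equation*}
\frac{\bar\chi(b+\epsilon p)-\bar\chi(b)}{\epsilon|\bar\chi'(b)|}=-p+O(\epsilon).
\end{equation*}
If $\chi$ is not concave, we can arrange that $\bar\chi''(b)>0$ for some $b>0$. Then
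\begin{equation*}
\frac{2\big(\bar\chi(b+\epsilon p)-\bar\chi(b)\big)}{\epsilon^2\bar\chi''(b)}=p^2-\Pi_\epsilon p+O(\epsilon)
\end{equation*}
for a constant $\Pi_\epsilon$. It thus suffices to find a nonconstant member and a nonconcave member of $\mathcal L$.

\emph{A nonconstant member.} Take one link with budget one, in which transmit antenna $i\le d$ reaches receive antenna $i$ with gain one and noise $n_i>0$. Its optimal value is
\begin{equation*}
\psi_0(\bn)=\max\big\{f(\bG):\bG\succeq\bm0,\ \tr(\diag(\bn)\bG)\le1\big\}.
\end{equation*}
Each \emph{section} $p\mapsto\psi_0(\bn+p\be_i)$ is a response. The value $\psi_0(c\bm1)$ tends to $\sup f$ as $c\to0$, and to $f(\bm0)<\sup f$ as $c\to\infty$. Hence some section is not constant, and $-p\in\mathcal L$.

\emph{A nonconcave member.} We are done unless all sections of $\psi_0$ are concave, so assume that they are. Let $\bn\in(0,1]^d$, and let $\bn'$ be $\bn$ with its $i$th entry set to one. Concavity in that entry and monotonicity give $\psi_0(\bn)\le2\psi_0(\bn')-\psi_0(2\cdot\bm1)$. Applying this to each entry in turn bounds $\psi_0$ above on $(0,1]^d$. Therefore $\sup f<\infty$, and
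\begin{equation*}
\psi(\bn)=\max_{\bG\succeq\bm0}\big\{f(\bG)-\tr(\diag(\bn)\bG)\big\}
\end{equation*}
is finite and convex in $\bn$.

Comparison with $\bG=\bI$ shows that a maximizer uses transmit power at most $\sup f-f(\bI)+\sum_in_i$. Give the link above a sufficiently large budget, and feed each of its $d$ antenna powers into a load that approximates $-p$. This shows that every section of $\psi$ lies in $\mathcal L$.

Suppose that these sections were all concave. Being convex, they would be affine. They are nonincreasing, and $\psi(\bn)\ge f(\epsilon\bI)-\epsilon\sum_in_i$ for every $\epsilon>0$, so their slopes would be zero. Then $\psi$ would be constant. But $\psi(c\bm1)$ tends to $\sup f$ as $c\to0$, whereas for each $\epsilon>0$ it is at most $f(\epsilon\bI)$ when $c$ is large. This contradicts the fact that $f$ is not constant. Some section of $\psi$ is therefore not concave.\hfill$\blacksquare$

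\begin{thebibliography}{99}
\bibitem{shen2018} K. Shen and W. Yu, ``Fractional programming for communication systems---Part I: Power control and beamforming,'' \emph{IEEE Trans. Signal Process.}, vol. 66, no. 10, 2018.
\bibitem{shen2019} K. Shen, W. Yu, L. Zhao, and D. P. Palomar, ``Optimization of MIMO device-to-device networks via matrix fractional programming: A minorization-maximization approach,'' \emph{IEEE/ACM Trans. Netw.}, vol. 27, no. 5, 2019.
\bibitem{chen2024} Y. Chen, L. Zhao, and K. Shen, ``Mixed max-and-min fractional programming for wireless networks,'' \emph{IEEE Trans. Signal Process.}, vol. 72, 2024.
\bibitem{shen2024} K. Shen, Z. Zhao, Y. Chen, Z. Zhang, and H. V. Cheng, ``Accelerating quadratic transform and WMMSE,'' arXiv:2312.05726, 2023.
\bibitem{jiao2026} Z. Jiao, X. Yi, S. Jin, and G. Caire, ``Surrogate-enhanced fractional programming for MIMO device-to-device interference networks,'' arXiv:2609.36586, 2026.
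\bibitem{khan2026} A. Khan, ``The interference-conjugate transform: The tightest interference-linear surrogate for power control, scheduling and beamforming in wireless networks,'' arXiv:2610.37794, 2026.
\bibitem{hong2012} M. Hong and Z.-Q. Luo, ``Signal processing and optimal resource allocation for the interference channel,'' arXiv:1206.5144, 2012.
\bibitem{chiang2007} M. Chiang, C. W. Tan, D. P. Palomar, D. O'Neill, and D. Julian, ``Power control by geometric programming,'' \emph{IEEE Trans. Wireless Commun.}, vol. 6, no. 7, 2007.
\bibitem{boche2011} H. Boche, S. Naik, and T. Alpcan, ``Characterization of convex and concave resource allocation problems in interference coupled wireless systems,'' \emph{IEEE Trans. Signal Process.}, vol. 59, no. 5, 2011.
\bibitem{luo2008} Z.-Q. Luo and S. Zhang, ``Dynamic spectrum management: Complexity and duality,'' \emph{IEEE J. Sel. Topics Signal Process.}, vol. 2, no. 1, 2008.
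\bibitem{liu2011} Y.-F. Liu, Y.-H. Dai, and Z.-Q. Luo, ``Coordinated beamforming for MISO interference channel: Complexity analysis and efficient algorithms,'' \emph{IEEE Trans. Signal Process.}, vol. 59, no. 3, 2011.
\bibitem{razaviyayn2013} M. Razaviyayn, M. Hong, and Z.-Q. Luo, ``Linear transceiver design for a MIMO interfering broadcast channel achieving max-min fairness,'' arXiv:1208.6357, 2012.
\bibitem{liu2017} Y.-F. Liu, ``Dynamic spectrum management: A complete complexity characterization,'' arXiv:1510.05860, 2015.
\bibitem{wiesel2012} A. Wiesel, ``Geodesic convexity and covariance estimation,'' \emph{IEEE Trans. Signal Process.}, vol. 60, no. 12, 2012.
\bibitem{sra2015} S. Sra and R. Hosseini, ``Conic geometric optimization on the manifold of positive definite matrices,'' \emph{SIAM J. Optim.}, vol. 25, no. 1, 2015.
\bibitem{weber2022} M. Weber and S. Sra, ``On a class of geodesically convex optimization problems solved via Euclidean MM methods,'' arXiv:2206.11426, 2022.
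\bibitem{mishra2026} H. K. Mishra and M. M. Wilde, ``Gaussian entanglement and quantum communication: Geodesic optimization and multimode bounds,'' arXiv:2610.18827, 2026.
\bibitem{thapper2016} J. Thapper and S. \v{Z}ivn\'y, ``The complexity of finite-valued CSPs,'' \emph{J. ACM}, vol. 63, no. 4, 2016.
\bibitem{davis1957} C. Davis, ``All convex invariant functions of Hermitian matrices,'' \emph{Arch. Math.}, vol. 8, 1957.
\bibitem{ando1979} T. Ando, ``Concavity of certain maps on positive definite matrices and applications to Hadamard products,'' \emph{Linear Algebra Appl.}, vol. 26, 1979.
\bibitem{ando1994} T. Ando and F. Hiai, ``Log majorization and complementary Golden-Thompson type inequalities,'' \emph{Linear Algebra Appl.}, vol. 197/198, 1994.
\bibitem{bhatia1997} R. Bhatia, \emph{Matrix Analysis}. Springer, 1997.
\bibitem{alimonti2000} P. Alimonti and V. Kann, ``Some APX-completeness results for cubic graphs,'' \emph{Theoret. Comput. Sci.}, vol. 237, 2000.
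\bibitem{jiang2005} Y. Jiang, J. Li, and W. W. Hager, ``Joint transceiver design for MIMO communications using geometric mean decomposition,'' \emph{IEEE Trans. Signal Process.}, vol. 53, no. 10, 2005.
\end{thebibliography}

\end{document}
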